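# A short proof of the Kolomoitsev–Skopina estimate for quasi-projections in weighted $L_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomoitsev and Skopina bounded the weighted $L_p$ error of a band-limited quasi-projection operator by a modulus of smoothness. We prove their theorem by writing the error exactly in terms of $n$-th differences of the function and taking norms. The proof uses only Taylor's formula, Plancherel's theorem, and the inequalities of Hölder and Minkowski. It also covers $p=\infty$ and needs less smoothness. The versions for sinc-type generators and for sampling series follow by short additional arguments.

## 1. The theorem

Let $1\le p\le\infty$ and $1/p+1/q=1$. Let $M$ be a real $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. Let $w:\mathbb R^d\to[1,\infty)$ be continuous. Assume that there are an even measurable function $w^*$ and constants $c>0$, $\alpha\ge0$ such that
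$$
w(x+y)\le w^*(x)w(y),\qquad w^*(x)\le c(1+|x|)^\alpha,\qquad w^*(M^{-j}x)\le c\,w^*(x)\quad(j\in\mathbb Z_+).
$$
Every weight in the class $\mathcal W^\alpha$ of [1] has these properties.

We write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$, $\tau_hf=f(\cdot+h)$, $\Delta_h=I-\tau_h$, and
$$
\|f\|_{p,1/w}=\|f/w\|_p,\qquad \|\Phi\|_{\mathcal L_p}=\Big\|\sum_{k\in\mathbb Z^d}|\Phi(\cdot+k)|\Big\|_{L_p([0,1]^d)},
$$
$$
\omega_n(f,t)_{p,1/w}=\sup_{|h|<t}\|\Delta_h^nf\|_{p,1/w},\qquad
\Omega_n(f,M^{-j})_{p,1/w}=\sup_{|M^jh|<1}\|\Delta_h^nf\|_{p,1/w}.
$$
The quasi-projection operators generated by $\varphi$ and $\psi$ (called $\widetilde\varphi$ in [1]) are
$$
Q_jf=|\det M|^j\sum_{k\in\mathbb Z^d}\langle f,\psi(M^j\cdot-k)\rangle\,\varphi(M^j\cdot-k).
$$

**Theorem 1.** *Let $1\le p\le\infty$, $n\in\mathbb N$ and $\mu=\hat\varphi\,\overline{\hat\psi}$. Suppose that*

* *(a) $\varphi w^*\in\mathcal L_p$ and $\psi w^*\in\mathcal L_q$;*
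* *(b) $\operatorname{supp}\hat\varphi\subset(-1,1)^d$;*
* *(c) $\mu$ is $C^\gamma$ near $0$ for some integer $\gamma>n+\alpha+d/2$, and $\partial^\beta(1-\mu)(0)=0$ for $|\beta|<n$.*

*Then for all $f\in L_{p,1/w}$ and $j\in\mathbb Z_+$,*
$$
\|f-Q_jf\|_{p,1/w}\le C\,\Omega_n(f,M^{-j})_{p,1/w}\le C\,\omega_n(f,\|M^{-j}\|)_{p,1/w},
$$
*where $C$ does not depend on $f$ or $j$.*

This contains the main theorem of Kolomoitsev and Skopina [1, Theorem 9]. They assume in addition that $p<\infty$ and that each of $\hat\varphi$, $\hat\psi$ is $C^\gamma$ near $0$ with $\gamma>n+d+p\alpha$.

### Previous proofs

The proof in [1], which develops the unweighted argument of [2], is the only proof of the weighted theorem that I know. It first proves a Sobolev-space estimate, using a corrected dual function, a vanishing-moment estimate for coefficients, and a Meyer wavelet expansion summed over infinitely many scales. It then passes to the modulus through a weighted version of the equivalence between moduli of smoothness and $K$-functionals.

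Related statements have other proofs.

* Kolomoitsev and Skopina [3] treat unweighted $L_p$ using Fourier multipliers and near-best band-limited approximants.
* Nguyen and Unser [6] obtain the rate $O(h^n)$ for weighted Sobolev functions, with scalar dilations and generators having $n$ more orders of decay than in (a).
* Kolomoitsev [4] gives the shortest scheme I know, for Kantorovich-type operators in one variable. It applies to lattices with uniformly bounded Steklov means, which excludes $L_{p,1/w}$ for $w=(1+|x|)^\alpha$ with $\alpha>1/p$.

The scheme of [4], like that of [1], chooses a smooth approximant $g$ and combines the boundedness of $Q$ with three inequalities. At unit scale they read
$$
\|f-g\|\le C\omega_n(f),\qquad \|g-Qg\|\le C\|\nabla^ng\|,\qquad \|\nabla^ng\|\le C\omega_n(f).
$$
The third is a Nikol'skii–Stechkin or $K$-functional theorem taken from the literature.

### What is new

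We eliminate the second and third inequalities and never differentiate $f$ or an approximant of it. For $Q=Q_0$ we prove the identity
$$
\boxed{\;f-Qf=(I-Q)\int_{\mathbb R^d}\rho(h)\,\Delta_h^nf\,dh+\sum_{r=1}^NK_r*\Delta_{h_r}^nf\;}\tag{1}
$$
where $\rho$ is a Schwartz function, $|h_r|<1$, and $(1+|x|)^\alpha K_r\in L_1$. The theorem follows by taking norms. No wavelets, Sobolev spaces, $K$-functionals, best approximations, Bernstein-type inequalities or multiplier theorems are used.

The ingredients are classical. The integral in (1) is the Jackson–Stechkin averaging device (see [9, Ch. 5]), used with compactly supported $\rho$ in [6, 11]. Comparing convolution operators by dividing their symbols is Shapiro's method [7]; see also Boman [8]. The multiplier viewpoint on $Q$ appears in [3], and the bounds (5) below are those of [5]. The contribution here is to divide the symbol of the error directly by the symbols of finitely many differences, which gives (1).

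Section 2 is the complete proof, including these ingredients. Section 3 treats companion theorems of [1] and is not needed for Theorem 1.

## 2. Proof of Theorem 1

The inequality $\Omega_n\le\omega_n$ is immediate from the definitions. Put $v=w(M^{-j}\cdot)$ and $\sigma=c\,w^*$, so that $v(x+y)\le\sigma(x)v(y)$. Write
$$
\|f\|=\|f/v\|_p,\qquad \omega(f)=\sup_{|h|<1}\|\Delta_h^nf\|.
$$
The substitution $f\mapsto f(M^{-j}\cdot)$ turns $Q_j$ into $Q$ and $\Delta_{M^{-j}h}$ into $\Delta_h$. Also $\|f(M^{-j}\cdot)\|=|\det M|^{j/p}\|f\|_{p,1/w}$. It therefore suffices to prove
$$
\|f-Qf\|\le C\omega(f)
$$
with a constant that depends on $v$ only through $\sigma$.

Since $v(0)\le\sigma(x)v(x)\le\sigma(x)^2v(0)$, we have $\sigma\ge1$. Hence $\varphi,\psi\in L_1$ by (a), and $\hat\varphi,\hat\psi$ are bounded.

### Step 1. Elementary bounds

A change of variable and Minkowski's inequality give
$$
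\|\tau_hf\|\le\sigma(h)\|f\|,\qquad \|K*f\|\le\|K\sigma\|_1\|f\|.\tag{2}
$$
With $L=\lfloor|h|\rfloor+1$ we have $\Delta_h^n=\big(\sum_{l=0}^{L-1}\tau_{lh/L}\big)^n\Delta_{h/L}^n$. The first factor is a sum of $L^n$ translations by vectors of length at most $n|h|$. Thus
$$
\|\Delta_h^nf\|\le C(1+|h|)^{n+\alpha}\,\omega(f).\tag{3}
$$

For $F,\Phi\ge0$, Minkowski's inequality, periodization and Hölder's inequality give
$$
\Big\|\Big(\int F(y+k)\Phi(y)\,dy\Big)_k\Big\|_{\ell_p}
\le\int_{[0,1]^d}\big\|(F(y+k))_k\big\|_{\ell_p}\sum_l\Phi(y+l)\,dy
\le\|F\|_p\|\Phi\|_{\mathcal L_q}.\tag{4}
$$
The dual of (4), with $p$ and $q$ exchanged, is $\|\sum_ka_k\Phi(\cdot-k)\|_p\le\|\Phi\|_{\mathcal L_p}\|a\|_{\ell_p}$. Both $v(x)/v(k)$ and $v(k)/v(x)$ are at most $\sigma(x-k)$. Taking $\Phi=|\psi|\sigma$ in (4) and $\Phi=|\varphi|\sigma$ in its dual, we get
$$
\Big\|\Big(\frac{\langle f,\psi(\cdot-k)\rangle}{v(k)}\Big)_k\Big\|_{\ell_p}\le C\|f\|,\qquad
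\Big\|\sum_kc_k\varphi(\cdot-k)\Big\|\le C\Big\|\Big(\frac{c_k}{v(k)}\Big)_k\Big\|_{\ell_p}.\tag{5}
$$
So $\|Qf\|\le C\|f\|$. The same holds with $f,\varphi,\psi$ replaced by their absolute values, so the series converges absolutely a.e.

### Step 2. Low frequencies

By (b) and (c), there is a ball $B=\{|\xi|<\delta\}$ with $\delta<1$ such that $\mu\in C^\gamma(B)$ and $\hat\varphi=0$ on $B+l$ for all $l\in\mathbb Z^d\setminus\{0\}$. We claim that
$$
\widehat{Qg}=\mu\,\hat g\qquad\text{if }g\in L_2\text{ and }\hat g=0\text{ outside }B.\tag{6}
$$
Indeed, $c_k=\langle g,\psi(\cdot-k)\rangle=\int\hat g\,\overline{\hat\psi}\,e^{2\pi ik\cdot\xi}d\xi$. So $\sum_kc_ke^{-2\pi ik\cdot\xi}$ is the Fourier series of the locally square-integrable periodic function $G=\sum_l(\hat g\,\overline{\hat\psi})(\cdot+l)$. Since $\hat\varphi$ is bounded and compactly supported, the series $Qg$ converges in $L_2$ and $\widehat{Qg}=\hat\varphi\,G$. By the choice of $B$, only the term $l=0$ survives.

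### Step 3. The identity

Fix $\rho$ with $\hat\rho\in C_c^\infty(B)$ and $\int\rho=1$. Expanding the difference gives
$$
Df:=\int\rho(h)\,\Delta_h^nf\,dh=f-V*f,\qquad
\hat V(\xi)=\sum_{\nu=1}^n(-1)^{\nu+1}\binom n\nu\hat\rho(-\nu\xi).
$$
In particular $\hat V\in C_c^\infty(B)$, and
$$
f-Qf=(I-Q)Df+(I-Q)(V*f).\tag{7}
$$
In view of (6), the last term has symbol $(1-\mu)\hat V$. We now divide this symbol by symbols of differences.

By (c) and Taylor's formula, for $\xi\in B$,
$$
1-\mu(\xi)=-\sum_{|\beta|=n}\xi^\beta\,\frac n{\beta!}\int_0^1(1-t)^{n-1}(\partial^\beta\mu)(t\xi)\,dt.
$$
The powers $(h\cdot\xi)^n$ with $|h|<1$ span the homogeneous polynomials of degree $n$. Indeed, a linear functional $\Lambda$ that annihilates them satisfies $\sum_{|\beta|=n}h^\beta\Lambda(\xi^\beta)/\beta!=0$ for all $|h|<1$, so $\Lambda=0$. Choose a basis $(h_r\cdot\xi)^n$, $1\le r\le N$, among these powers and express each $\xi^\beta$ in it. This gives
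$$
1-\mu(\xi)=\sum_{r=1}^Na_r(\xi)\,(h_r\cdot\xi)^n,\qquad a_r\in C^{\gamma-n}(B).
$$
The function $z/(1-e^{2\pi iz})$ is smooth on $(-1,1)$, and $|h_r\cdot\xi|<1$ on $B$. Therefore
$$
\hat K_r(\xi):=\hat V(\xi)\,a_r(\xi)\Big(\frac{h_r\cdot\xi}{1-e^{2\pi ih_r\cdot\xi}}\Big)^n,
$$
extended by zero outside $B$, belongs to $C_c^{\gamma-n}(\mathbb R^d)$, and
$$
(1-\mu(\xi))\hat V(\xi)=\sum_{r=1}^N\hat K_r(\xi)\,(1-e^{2\pi ih_r\cdot\xi})^n.\tag{8}
$$
By Plancherel's theorem, $(1+|x|)^{\gamma-n}K_r\in L_2$. Since $\gamma-n-\alpha>d/2$, the Cauchy–Schwarz inequality gives $(1+|x|)^\alpha K_r\in L_1$.

Suppose that $\|f\|<\infty$ and that $f$ has compact support. Then $f\in L_1$, so (6) applies to $g=V*f$. By (8),
$$
(I-Q)(V*f)=\sum_rK_r*\Delta_{h_r}^nf,
$$
and (7) becomes (1).

For general $f$, apply (1) to $f\mathbf 1_{\{|x|<R\}}$ and let $R\to\infty$. If $p<\infty$, both sides converge in norm by (2) and (5). If $p=\infty$, the same bounds show that all sums and integrals converge absolutely a.e., and dominated convergence applies.

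### Step 4. Taking norms

By (1), (2), (3) and (5),
$$
\|f-Qf\|\le C\Big(\int|\rho(h)|(1+|h|)^{n+\alpha}dh+\sum_r\|K_r\sigma\|_1\Big)\,\omega(f).
$$
None of $\rho$, $K_r$, $\sigma$ depends on $j$. This proves Theorem 1. ∎

## 3. Companion theorems

We keep the notation of Section 2.

### 3.1. Sinc-type generators

As in [1], let $\mathcal B$ consist of the functions $\varphi$ with $\hat\varphi=\theta\mathbf 1_\Pi$, where $\Pi=[a,b]=\prod_l[a_l,b_l]$ is a box and $\theta\in C^d(\Pi)$. For $1<p<\infty$, a weight $W$ belongs to $\mathcal A_p$ if
$$
[W]=\sup_R\Big(\frac1{|R|}\int_RW\Big)\Big(\frac1{|R|}\int_RW^{-1/(p-1)}\Big)^{p-1}<\infty,
$$
where $R$ ranges over boxes with sides parallel to the axes. The next statement contains [1, Theorem 19].

**Theorem 2.** *Let $1<p<\infty$, let $M$ be diagonal, and let $w^{-p}\in\mathcal A_p$. Then Theorem 1 holds with the hypothesis $\varphi w^*\in\mathcal L_p$ replaced by $\varphi\in\mathcal B$. The series $Q_jf$ converges in norm.*

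We use the Hunt–Muckenhoupt–Wheeden theorem [10]: *if $d=1$, $1<p<\infty$ and $[W]\le A$, then the Hilbert transform is bounded on $L_p(W\,dx)$, with a bound depending only on $p$ and $A$.* The proof in [1] uses the maximal version of this theorem and a long induction on the dimension. We replace the induction by the classical device, going back to Stechkin, of writing a multiplier of bounded variation as an average of indicators.

*Proof.* The hypothesis $\varphi w^*\in\mathcal L_p$ served only to make $\hat\varphi$ bounded, which is clear here, and to prove the second bound in (5). It suffices to prove that bound for finitely supported $(c_k)$, since it then extends by continuity and gives norm convergence.

Since $M$ is diagonal, $[v^{-p}]=[w^{-p}]$. Shrinking boxes to segments and using continuity, we see that $v^{-p}$ satisfies the one-dimensional condition, with the same constant, on every line parallel to an axis.

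Let $P_R$ be the Fourier multiplier with symbol $\mathbf 1_R$. In one variable, $2\cdot\mathbf 1_{[s,t]}=\operatorname{sgn}(\cdot-s)-\operatorname{sgn}(\cdot-t)$ a.e., so $P_{[s,t]}$ is a combination of two modulated Hilbert transforms. Applying [10] in each variable gives $\|P_Rg\|\le C\|g\|$ for Schwartz functions $g$, uniformly in $R$ and $j$.

The fundamental theorem of calculus in each variable gives
$$
\theta\mathbf 1_\Pi=\int_\Pi\mathbf 1_{[y,b]}\,d\lambda(y).
$$
Here $\lambda$ is a finite complex measure. It is the sum, over $J\subset\{1,\dots,d\}$, of the measures with density $\big(\prod_{l\in J}\partial_l\big)\theta$ on the faces $\{y\in\Pi:y_l=a_l\text{ for }l\notin J\}$. For $J=\emptyset$ this means the point mass $\theta(a)$ at $a$.

Take a Schwartz function $\eta$ with $\hat\eta=1$ on $\Pi$, and put $g=\sum_kc_k\eta(\cdot-k)$. Then
$$
\sum_kc_k\varphi(\cdot-k)=\int_\Pi P_{[y,b]}\,g\,d\lambda(y).
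$$
The norm of this function is at most $C\|g\|$. Applying (5) with $\eta$ in place of $\varphi$ finishes the proof. ∎

For the model weight $w=(1+|x|^2)^{\alpha/2}$ with $0<\alpha<1/p$, this proof works for every dilation matrix. On any line, $v^{-p}$ equals the $\mathcal A_p$ weight $(1+t^2)^{-\alpha p/2}$, up to a constant factor and an affine change of $t$.

### 3.2. Best approximation

Let $E_B(f)$ be the infimum of $\|f-g\|$ over $g\in L_2$ with $\|g\|<\infty$ and $\operatorname{supp}\hat g\subset B$. For $p<\infty$, the admissible functions $V*(f\mathbf 1_{\{|x|<R\}})$ converge to $f-Df$. Hence
$$
E_B(f)\le\|Df\|\le C\omega(f).
$$
After rescaling, this gives the Jackson inequality [1, Theorem 11].

If $\mu=1$ on $B$, then (6) gives $Qg=g$ for admissible $g$. As in [1], it follows that $\|f-Qf\|\le CE_B(f)$, which rescales to [1, Theorems 7 and 18].

Here $B$ must satisfy our condition that $\hat\varphi=0$ on $B+l$ for $l\ne0$. This is assumed at the start of the proof in [1] and should be read as part of those two statements. For example, if $d=1$ and $\hat\varphi=\hat\psi=1$ on $[-0.9,0.9]$, a function with spectrum near $0.3$ acquires an alias near $-0.7$ and is not reproduced.

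### 3.3. Sampling series

The next statement contains [1, Theorem 31], whose hypotheses imply $\widehat{f/w}\in L_1$. By convention, $\omega_0(f,t)$ is the norm of $f$.

**Theorem 3.** *Let $2\le p<\infty$, let $M$ be diagonal, and let $w^{-p}\in\mathcal A_p$. Suppose that $w\in C^n$ and $|\partial^\beta w|\le Cw$ for $|\beta|\le n$. Let $\varphi\in\mathcal B$ satisfy (b), and let (c) hold with $\mu=\hat\varphi$. Let $f=wu$, where $u\in L_p$ is continuous and $\hat u\in L_1$. Then for $s>d/p$ and $t=\|M^{-j}\|$,*
$$
\Big\|f-\sum_kf(M^{-j}k)\varphi(M^j\cdot-k)\Big\|_{p,1/w}
\le C\sum_{\nu=0}^nt^\nu\omega_{n-\nu}(f,t)_{p,1/w}
+Ct^s\Big(\int_{|M^{-j}\xi|\ge1/2}|\xi|^{qs}|\hat u(\xi)|^qd\xi\Big)^{1/q},
$$
*where $C$ does not depend on $f$ or $j$.*

*Proof.* Replace $f,u$ by $f(M^{-j}\cdot),u(M^{-j}\cdot)$, so that $f=vu$. Put
$$
Sf=\sum_kf(k)\varphi(\cdot-k),\qquad T(g)=\Big(\int_{|\xi|\ge1/2}|\xi|^{qs}|\hat g(\xi)|^qd\xi\Big)^{1/q}.
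$$
By a change of variables, it suffices to prove
$$
\|f-Sf\|\le C\sum_{\nu=0}^nt^\nu\omega_{n-\nu}(f,1)_{p,1/v}+CT(u).\tag{9}
$$

As in [1], we compare $S$ with a quasi-projection. The map $f\mapsto S(V*f)$ is the quasi-projection with $\psi=\overline{V(-\cdot)}$. Its symbol $\hat\varphi\hat V$ satisfies (c), because
$$
1-\hat V(\xi)=\int\rho(h)(1-e^{2\pi ih\cdot\xi})^ndh=O(|\xi|^n).
$$
Since $Sf=S(V*f)+S(Df)$, Theorem 2 and (5) give
$$
\|f-Sf\|\le C\omega(f)+C\int|\rho(h)|\,\Big\|\Big(\frac{\Delta_h^n(vu)(k)}{v(k)}\Big)_k\Big\|_{\ell_p}dh.\tag{10}
$$

We need two facts. First, for continuous $g\in L_p$ with $\hat g\in L_1$,
$$
\|(g(k))_k\|_{\ell_p}\le C\big(\|g\|_p+T(g)\big).\tag{11}
$$
To see this, take a Schwartz function $\chi$ with $0\le\hat\chi\le1$ and $\hat\chi=1$ for $|\xi|\le1/2$. By (4), the samples of $\chi*g$ have $\ell_p$ norm at most $C\|g\|_p$. The samples of $g-\chi*g$ are the Fourier coefficients of the periodization of $(1-\hat\chi)\hat g$. By the Hausdorff–Young and Hölder inequalities, their $\ell_p$ norm is at most
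$$
T(g)\,\sup_\xi\Big(\sum_{l:\,|\xi+l|\ge1/2}|\xi+l|^{-sp}\Big)^{1/p}.
$$
The supremum is finite because $sp>d$.

Second, let $a=v$ or $a=1/v$. Then $|\partial^\beta a|\le Ct^{|\beta|}a$ for $|\beta|\le n$, and $a(x+y)\le\sigma(y)a(x)$. Hence $|\Delta_h^\nu a|\le Ct^\nu(1+|h|)^{n+\alpha}a$ for $\nu\le n$. The Leibniz rule
$$
\Delta_h^m(ab)=\sum_{\nu=0}^m\binom m\nu(\Delta_h^\nu a)\,\tau_{\nu h}\Delta_h^{m-\nu}b
$$
therefore gives, for $m\le n$,
$$
|\Delta_h^m(ab)|\le C(1+|h|)^{n+\alpha}\,a\sum_{\nu=0}^mt^\nu\,|\tau_{\nu h}\Delta_h^{m-\nu}b|.\tag{12}
$$

Insert (12), with $a=v$, $b=u$ and $m=n$, into (10). Apply (11) to each $g=\tau_{\nu h}\Delta_h^{n-\nu}u$. We have $T(g)\le2^nT(u)$, and $\|g\|_p\le C(1+|h|)^n\omega_{n-\nu}(u,1)_p$ by the unweighted case of (3). Since $t\le1$, we obtain
$$
\|f-Sf\|\le C\omega(f)+C\sum_{\nu=0}^nt^\nu\omega_{n-\nu}(u,1)_p+CT(u).
$$
Finally, (12) with $a=1/v$ and $b=f$, together with (2), gives
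$$
\omega_m(u,1)_p\le C\sum_{\kappa=0}^mt^\kappa\,\omega_{m-\kappa}(f,1)_{p,1/v}.
$$
Substituting this proves (9). ∎

The separate result for band-limited weights [1, Theorem 28] involves no modulus of smoothness and is not treated here.
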